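\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\title{A short proof of the flagged Hamel--Goulden formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the ribbon decomposition formulas of Adilzhan and Yeliussizov for flagged supersymmetric Schur functions. All functions in these formulas are minors of one unitriangular matrix, and the formulas follow from a first-row expansion and the sign of a cycle. The proof uses no tableaux or lattice paths, and it shows that the inequalities imposed on the flags can be dropped.
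\end{abstract}

\maketitle

\section{Introduction}
Hamel and Goulden \cite{hg} showed that every outer ribbon decomposition of a skew shape gives a determinant for its Schur function. Adilzhan and Yeliussizov \cite[Thm.~5.8]{ay25} extended this to {\it flagged supersymmetric Schur functions}, and hence to dual refined canonical stable Grothendieck polynomials. Their proof builds a lattice for each decomposition, relates its path systems to super tableaux through ten lemmas, and applies the Lindstr\"om--Gessel--Viennot (LGV) lemma twice. Their sequel \cite{ay26} treats flagged Grothendieck enumerators using flows on graphs with cycles.

In this paper, we prove the theorem of \cite{ay25} directly from the determinant that defines the functions. The flags may be arbitrary integer vectors.

The first step is to notice that the flags of a column, in the shape or in any of the ribbons, depend only on the contents of its two end cells. So every function in the theorem is a minor of the same unitriangular matrix $E$. The second step proves the resulting identity for any such $E$. We attach to the shape a square matrix $W$ that does not depend on the decomposition, and multiply it by one matrix $Z$ of determinant $1$. After its unit rows are removed, $WZ$ is the ribbon matrix up to signs.

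The identity in the second step is a known one: it is a form of the Hamel--Goulden formula for Macdonald's ninth variation of Schur functions \cite{mac}. Bachmann and Charlton \cite{bc} and Foley and King \cite{fk} proved tableau versions with the LGV lemma. Morales and Zhu \cite{mz} applied the ninth variation to tableaux with bounds along diagonals, an idea close to our first step. Kim and Yoo \cite{ky}, following Lascoux and Pragacz \cite{lasp}, obtained the formula from a larger family of consequences of Bazin's identity. For Schur functions, Chen, Yan, and Yang \cite{cyy} transformed one ribbon determinant into another by {\it twisting} one diagonal at a time. They distinguish four types of diagonals, and keep track of inversions and of the changing order of the determinant.

We borrow the cutting strip and the twist from \cite{cyy}, but we twist only to find the sign of a permutation, and all diagonals then behave alike. Multiplication by $Z$ is, up to signs, Tucker's principal pivot transform, see \cite{ts}. No determinantal formula from these works is used in the proof.

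\subsection{Structure of the paper}
\begin{itemize}
    \item In \textsection\,\ref{sec:prelim} we fix notation and recall the flagged functions.
    \item In \textsection\,\ref{sec:ribbon} we state the theorem and its matrix form.
    \item In \textsection\,\ref{sec:proofs} we prove both.
    \item In \textsection\,\ref{sec:other} we deduce the versions for strict flags and row flags.
    \item In \textsection\,\ref{sec:concl} we comment on the scope of the argument.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Partitions and shapes}
A {\it cell} is a point $u = (\row(u), \col(u))$ of $\mathbb{Z}^2$, drawn in matrix coordinates. An {\it r-shape} is a skew diagram $\lambda/\mu$ together with an integer shift $\Delta$. The {\it content} of a cell, inside or outside the diagram, is $c(u) := \col(u) - \row(u) + \Delta$. Connected always means nonempty and edgewise connected.

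A {\it ribbon} is a connected skew diagram with no $2 \times 2$ block. It runs by up and right steps from its {\it head} to its {\it tail}. If its contents are $p, p+1, \ldots, q-1$, we say that it has {\it span} $[p,q)$. For example, if column $j$ of $\lambda/\mu$ is nonempty, then its span is
\begin{equation}\label{eq:span}
[\,j - \lambda'_j + \Delta,\ j - \mu'_j + \Delta\,),
\end{equation}
where $\lambda', \mu'$ are the conjugate partitions.

\subsection{Flagged supersymmetric Schur functions}
Let $\mathbf{y} = (y_i)_{i \in \mathbb{Z}}$ and $\mathbf{z} = (z_i)_{i \in \mathbb{Z}}$ be variables, and write $\mathbf{y}_{a,b} = (y_i)_{a \le i \le b}$ and $\mathbf{z}_{a,b} = (z_i)_{a \le i \le b}$. For finite sets of variables $\mathbf{u}, \mathbf{v}$, define $e_n(\mathbf{u}/\mathbf{v})$ by
$$
\sum_{n \in \mathbb{Z}} e_n(\mathbf{u}/\mathbf{v})\, t^n = \prod_i (1 + u_i t) \Big/ \prod_i (1 + v_i t).
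$$
We shall use only that $e_0 = 1$ and $e_n = 0$ for $n < 0$.

\begin{definition}[Flagged functions \cite{ay25}]
Let $\mathbf{a} = (a_j)$, $\mathbf{b} = (b_j)$ be integer vectors indexed by the columns of an r-shape $\lambda/\mu$. Put $a'_j = a_j + c(\gamma_j)$ and $b'_j = b_j + c(\delta_j)$, where $\gamma_j$ is the top cell and $\delta_j$ is the bottom cell of column $j$. Then
\begin{equation}\label{eq:S}
\mathsf{S}^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}(\mathbf{y}/\mathbf{z}) :=
\det\left[ e_{\lambda'_i - i - \mu'_j + j}(\mathbf{y}_{a_j, b_i} \,/\, \mathbf{z}_{a'_j, b'_i}) \right]_{i,j},
\end{equation}
where $i, j$ run over the nonempty columns.
\end{definition}

\begin{remark}
In \cite{ay25} the flags $\mathbf{a}, \mathbf{b}$ satisfy inequalities which, for a connected shape, say that $(a'_j)$ and $(b'_j)$ are weakly increasing. We do not assume them. Empty columns are also allowed there, but they do not affect \eqref{eq:S}. Indeed, if column $l$ is empty, then all entries with $i \ge l \ge j$ vanish except for a $1$ at $(l,l)$, so the matrix is block triangular with this $1$ as a diagonal block.
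\end{remark}

\section{Ribbon decomposition formulas}\label{sec:ribbon}
From now on $D = \lambda/\mu$ is a connected r-shape. Its contents form an integer interval $[c_-, c_+]$, and we put $J := [c_-, c_+ + 1]$.

\subsection{Outer ribbon decompositions}
A partition $\Theta = (\theta_1, \ldots, \theta_k)$ of $D$ into ribbons is an {\it outer ribbon decomposition} if no head has both its left and lower neighbors in $D$, and no tail has both its right and upper neighbors in $D$. We write $[p_i, q_i)$ for the span of $\theta_i$.

For a set $R \subseteq [c_- + 1, c_+]$, define a bijection $\sigma_R$ of $\mathbb{Z}^2$ by
$$
\sigma_R(u) := \begin{cases}
\text{the right neighbor of } u, & \text{if } c(u) + 1 \in R,\\
\text{the upper neighbor of } u, & \text{if } c(u) + 1 \notin R.
\end{cases}
$$
The maximal runs $u, \sigma_R(u), \sigma_R^2(u), \ldots$ inside $D$ form an outer ribbon decomposition. For $R = \varnothing$ they are the columns of $D$.

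Every outer ribbon decomposition comes from a unique $R$. This fact \cite{hg, cyy} underlies the definition of $\#$ below, and we recall the reason. For $c_- < g \le c_+$, the cells of $D$ of contents $g-1$ and $g$ form a zigzag path with alternating horizontal and vertical edges. A cell of the path shares its ribbon with at most one of its neighbors on the path. For an inner cell there is exactly one such neighbor, by the conditions on heads and tails. So the ribbons use either exactly the horizontal edges, in which case we put $g \in R$, or exactly the vertical ones.

The {\it cutting strip} of $\Theta$ is the ribbon of span $[c_-, c_+ + 1)$ whose steps are given by $\sigma_R$. For $p < q$ in $J$, let $\Theta[p,q)$ be its subribbon of span $[p,q)$, regarded as an r-shape with these contents. We declare $\Theta[p,q)$ empty if $p = q$ and undefined if $p > q$. Finally,
$$
\theta_i \# \theta_j := \Theta[p_i, q_j).
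$$
Functions indexed by shapes take the value $1$ on the empty ribbon and $0$ on an undefined one.

\subsection{Flagged Hamel--Goulden formulas}

\begin{definition}[Induced ribbon flags {\cite[Def.~5.4]{ay25}}]\label{def:induced}
For $t \in [c_-, c_+]$, let $m_t$ be the leftmost and $M_t$ the rightmost cell of content $t$ in $D$, and put
\begin{align*}
A(t) &:= a_{\col(m_t)} - (\mu'_{\col(m_t)} + 1) + \row(m_t), \\
B(t) &:= b_{\col(M_t)} - \lambda'_{\col(M_t)} + \row(M_t).
\end{align*}
If the $r$-th column of $\theta_i \# \theta_j$ has span $[p,q)$, then its {\it induced flags} are $a^{ij}_r := A(q-1)$ and $b^{ij}_r := B(p)$.
\end{definition}

The following is \cite[Thm.~5.8]{ay25} without the flag inequalities.

\begin{theorem}[Flagged Hamel--Goulden formulas]\label{thm:main}
For every outer ribbon decomposition $(\theta_1, \ldots, \theta_k)$ of a connected r-shape $\lambda/\mu$ and all integer vectors $\mathbf{a}, \mathbf{b}$, we have
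$$
\mathsf{S}^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}(\mathbf{y}/\mathbf{z}) =
\det\left[ \mathsf{S}^{\mathbf{a}^{ij}, \mathbf{b}^{ij}}_{\theta_i \# \theta_j}(\mathbf{y}/\mathbf{z}) \right]_{1 \le i,j \le k}.
$$
\end{theorem}

We shall deduce it from an identity for minors.

\begin{definition}[Column minors]
Let $E = (E_{p,q})_{p,q \in J}$ be an upper unitriangular matrix over a commutative ring. For an r-shape $\kappa$ whose nonempty columns have spans $[f_1, g_1), \ldots, [f_n, g_n)$ with endpoints in $J$, put
$$
\mathsf{M}_{\kappa} := \det\left[ E_{f_i, g_j} \right]_{1 \le i,j \le n}.
$$
\end{definition}

\begin{proposition}[Matrix form]\label{prop:matrix}
For every such $E$ and every outer ribbon decomposition $(\theta_1, \ldots, \theta_k)$ of $D$, we have
$$
\mathsf{M}_D = \det\left[ \mathsf{M}_{\theta_i \# \theta_j} \right]_{1 \le i,j \le k}.
$$
\end{proposition}

\section{Proofs}\label{sec:proofs}
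\subsection{Summary of proofs}
In \textsection\,\ref{subsec:basis} we construct the matrix $Z$, and in \textsection\,\ref{subsec:sign} we compute a sign. In \textsection\,\ref{subsec:det} we obtain Proposition~\ref{prop:matrix} from $\det W = \det WZ$, and Theorem~\ref{thm:main} from a choice of $E$. Throughout, $R$ is the set corresponding to $\Theta$, the identity matrix is $I$, and $X_p$ denotes row $p$ of a matrix $X$.

\subsection{Change of basis}\label{subsec:basis}
Let $\varepsilon_p := (-1)^{|\{r \in R \,:\, r < p\}|}$. Define upper unitriangular matrices $H, F, Z$ indexed by $J$ by
$$
H_{p,q} := \mathsf{M}_{\Theta[p,q)}, \qquad
F_{p,q} := \varepsilon_p \varepsilon_q H_{p,q}, \qquad
Z_p := \begin{cases} F_p, & \text{if } p \in R, \\ I_p, & \text{if } p \notin R. \end{cases}
$$
Multiplication by $E$ exchanges the two cases in the definition of $Z$.

\begin{lemma}\label{lem:basis}
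We have $(EZ)_p = I_p$ if $p \in R$, and $(EZ)_p = F_p$ if $p \notin R$.
\end{lemma}
\begin{proof}
All the matrices are upper unitriangular, so it suffices to compare entries $(p,q)$ with $p < q$. Let $r_1 < \cdots < r_{n-1}$ be the elements of $R$ strictly between $r_0 := p$ and $r_n := q$. The columns of $\Theta[p,q)$ have spans $[r_{i-1}, r_i)$, so $H_{p,q} = \det[E_{r_{i-1}, r_j}]_{1 \le i,j \le n}$. Deleting the first row and the $j$-th column leaves a block triangular matrix. Its first block is unitriangular of order $j-1$, and its second block has determinant $H_{r_j, q}$. Expansion along the first row therefore gives
$$
H_{p,q} = \sum_{j=1}^n (-1)^{j-1} E_{p, r_j} H_{r_j, q}.
$$
Now $Z_{r_j, q} = (-1)^{n-j} H_{r_j, q}$ for $1 \le j \le n$, and $Z_{r,q} = 0$ for all other $r > p$. Hence
$$
(EZ)_{p,q} = Z_{p,q} + (-1)^{n-1} H_{p,q}.
$$
If $p \in R$, then $Z_{p,q} = (-1)^n H_{p,q}$ and the sum is $0$. If $p \notin R$, then $Z_{p,q} = 0$ and the sum is $F_{p,q}$.
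\end{proof}

\subsection{Tracks and signs}\label{subsec:sign}
Let $\partial$ be the set of cells outside $D$ whose right or upper neighbor lies in $D$. Only one of the two neighbors can do so, since $D$ is a skew diagram.

The {\it track} of $s \in \partial$ is the longest sequence $s, \sigma_R(s), \sigma_R^2(s), \ldots$ in which every term after $s$ lies in $D$. Thus a track is either $s$ alone or $s$ followed by a ribbon of $\Theta$. The tracks partition $D \cup \partial$, because $\sigma_R^{-1}$ takes every head to a cell of $\partial$. The {\it value} of the track of $s$ is
$$
\pi_R(s) := 1 + \text{the content of its last cell}.
$$
Let $N(R)$ be the number of cells of $D$ whose content lies in $R$.

\begin{lemma}\label{lem:sign}
The map $\pi_R$ is a bijection $\partial \to J$, and the permutation $\pi_R \circ \pi_{\varnothing}^{-1}$ has sign $(-1)^{N(R)}$.
\end{lemma}
\begin{proof}
Fix $g \in [c_-, c_+]$. The cells $u_1, \ldots, u_d$ of content $g$ in $D$, listed from left to right, are consecutive on their diagonal. Write $x_{i-1}$ for the left neighbor and $x_i$ for the lower neighbor of $u_i$, as shown here for $d = 3$:
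$$
\begin{array}{cccc}
x_0 & u_1 & & \\
 & x_1 & u_2 & \\
 & & x_2 & u_3 \\
 & & & x_3
\end{array}
$$
Since $D$ is connected, each of its cells except the top-right one has a right or upper neighbor in $D$. So $x_0, \ldots, x_d$ are exactly the cells of content $g-1$ in $D \cup \partial$.

If $g \notin R$, then $x_i$ steps to $u_i$ for $1 \le i \le d$, and a track ends at $x_0$. If $g \in R$, then $x_{i-1}$ steps to $u_i$ for $1 \le i \le d$, and a track ends at $x_d$. Either way, exactly one track has value $g$. The only other possible value is $c_+ + 1$, and it is taken only by the track through the top-right cell. Thus $\pi_R$ is a bijection.

Now suppose that $g > c_-$ is not in $R$, and add it to $R$. Only the steps from $x_0, \ldots, x_d$ change. In particular, the start $s_i$ of the track through $x_i$ and the value $v_i$ of the track through $u_i$ stay the same. The values assigned to $s_0, \ldots, s_d$ change from
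$$
(g, v_1, \ldots, v_d) \quad \text{to} \quad (v_1, \ldots, v_d, g),
$$
and the other tracks are unaffected. This is a cycle of length $d+1$, which has sign $(-1)^d$, and $N(R)$ grows by $d$. Induction on $|R|$ finishes the proof.
\end{proof}

\subsection{Determinants}\label{subsec:det}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Define a $\partial \times J$ matrix $W$, independent of $R$, as follows. For $s \in \partial$ and $p = c(s) + 1$, put
$$
W_s := \begin{cases}
I_p, & \text{if the right neighbor of $s$ lies in $D$}, \\
E_p, & \text{if the upper neighbor of $s$ lies in $D$}.
\end{cases}
$$
Row $s$ of $WZ$ is $Z_p$ in the first case and $(EZ)_p$ in the second. By the definition of $Z$ and Lemma~\ref{lem:basis}, in both cases this row is $F_p$ if $\sigma_R(s) \in D$, and $I_p$ otherwise.

Consider the square matrix $[(WZ)_{s, \pi_R(t)}]_{s,t \in \partial}$. If the track of $s$ is $s$ alone, then $\pi_R(s) = p$, so row $s$ is a unit row with its $1$ on the diagonal. We may delete these rows and the corresponding columns. The remaining elements $s$ correspond to the ribbons $\theta_i$, with $p = p_i$ and $\pi_R(s) = q_i$. Since $\det Z = 1$, we get
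$$
\det[W_{s, \pi_R(t)}] = \det[(WZ)_{s, \pi_R(t)}] = \det[F_{p_i, q_j}] = (-1)^{N(R)} \det[H_{p_i, q_j}].
$$
The last equality holds because $\varepsilon_{p_i} \varepsilon_{q_i}$ has one factor $-1$ for each cell of $\theta_i$ with content in $R$. By Lemma~\ref{lem:sign}, the left side equals $(-1)^{N(R)} \det[W_{s, \pi_{\varnothing}(t)}]$. Hence
$$
\det[\mathsf{M}_{\theta_i \# \theta_j}] = \det[H_{p_i, q_j}] = \det[W_{s, \pi_{\varnothing}(t)}]
$$
does not depend on $R$. For $R = \varnothing$ the ribbons are the columns of $D$ and $H = E$, so this common value is $\mathsf{M}_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E$ be the upper unitriangular matrix with entries
\begin{equation}\label{eq:E}
E_{p,q} := e_{q-p}\left( \mathbf{y}_{A(q-1),\, B(p)} \,/\, \mathbf{z}_{A(q-1) + q - 1,\, B(p) + p} \right), \qquad p < q.
\end{equation}
Suppose that in a flagged r-shape $\kappa$, every column of span $[p,q)$ has flags $A(q-1)$ and $B(p)$. By \eqref{eq:span}, the matrix \eqref{eq:S} for $\kappa$ then agrees entry by entry with the matrix defining $\mathsf{M}_\kappa$.

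The ribbons $\theta_i \# \theta_j$ have this property by Definition~\ref{def:induced}. So does $D$. Indeed, the top cell $\gamma_j = (\mu'_j + 1, j)$ of column $j$ is the leftmost cell of $D$ on its diagonal, so $A(c(\gamma_j)) = a_j$. The bottom cell $\delta_j = (\lambda'_j, j)$ is the rightmost on its diagonal, so $B(c(\delta_j)) = b_j$. The theorem is therefore Proposition~\ref{prop:matrix} for the matrix \eqref{eq:E}.
\end{proof}

\begin{example}
Let $D = (2,2)$ with contents shifted to $0, 1, 1, 2$, and let $R = \{2\}$. The ribbons are a hook of span $[0,3)$ and a single cell of span $[1,2)$. Order $\partial$ as $(2,0), (1,0), (3,1), (3,2)$. Then $\pi_{\varnothing} = (0,1,2,3)$, $\pi_R = (0,1,3,2)$ and $N(R) = 1$. The matrix $Z$ differs from $I$ only in $Z_{2,3} = -E_{2,3}$, and
$$
W = \begin{bmatrix}
1 & 0 & 0 & 0 \\
0 & 1 & 0 & 0 \\
1 & E_{0,1} & E_{0,2} & E_{0,3} \\
0 & 1 & E_{1,2} & E_{1,3}
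\end{bmatrix}, \qquad
WZ = \begin{bmatrix}
1 & 0 & 0 & 0 \\
0 & 1 & 0 & 0 \\
1 & H_{0,1} & H_{0,2} & -H_{0,3} \\
0 & 1 & H_{1,2} & -H_{1,3}
\end{bmatrix}.
$$
Taking determinants gives the Giambelli formula $\mathsf{M}_D = H_{0,3} H_{1,2} - H_{0,2} H_{1,3}$.
\end{example}

\section{Formulas for strict flags and row flags}\label{sec:other}
The proof of Theorem~\ref{thm:main} used only the values of $A$ at the tops and of $B$ at the bottoms of the columns of $D$. It therefore also proves the following.

\begin{corollary}[Other induced flags]
Theorem~\ref{thm:main} remains true if $A, B$ in Definition~\ref{def:induced} are replaced by any functions $[c_-, c_+] \to \mathbb{Z}$ such that $A(c(\gamma_j)) = a_j$ and $B(c(\delta_j)) = b_j$ for every nonempty column $j$ of $D$.
\end{corollary}

Taking $A(t) = a_{\col(m_t)}$ and leaving $B$ unchanged gives the formulas with strict flags \cite[Thm.~5.13]{ay25}.

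For the row version, let $\mathbf{a}, \mathbf{b}$ be integer vectors indexed by the nonempty rows of an r-shape $\kappa$, and let row $i$ have span $[f_i, g_i)$. With $h_n(\mathbf{u}/\mathbf{v}) := (-1)^n e_n(\mathbf{v}/\mathbf{u})$, the row flagged function of \cite{ay25} is
$$
\overline{\mathsf{S}}^{\mathbf{a}, \mathbf{b}}_{\kappa}(\mathbf{y}/\mathbf{z}) :=
\det\left[ h_{g_i - f_j}(\mathbf{y}_{a_j, b_i} \,/\, \mathbf{z}_{a_j + f_j,\, b_i + g_i - 1}) \right]_{i,j}.
$$
Given row flags $\mathbf{a}, \mathbf{b}$ for $D$, put $\overline{A}(t) = a_{\row(m_t)}$ and $\overline{B}(t) = b_{\row(M_t)}$. A row of span $[p,q)$ in $\theta_i \# \theta_j$ receives the induced flags $\overline{A}(p)$ and $\overline{B}(q-1)$.

\begin{corollary}[Row flags, cf.\ {\cite[Cor.~5.10]{ay25}}]
Theorem~\ref{thm:main} holds for $\overline{\mathsf{S}}$ with these induced flags.
\end{corollary}
\begin{proof}
For large $K$, the reflection $(i,j) \mapsto (K-j, K-i)$ takes $D$ to a skew diagram. It preserves contents and outer ribbon decompositions, and it exchanges rows with columns. So Proposition~\ref{prop:matrix} also holds when the minors are formed from the spans of rows. Apply it with
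$$
E_{p,q} = h_{q-p}\left( \mathbf{y}_{\overline{A}(p),\, \overline{B}(q-1)} \,/\, \mathbf{z}_{\overline{A}(p) + p,\, \overline{B}(q-1) + q - 1} \right), \qquad p < q.
$$
The first cell of a row of $D$ is leftmost on its diagonal, and the last cell is rightmost on its diagonal. So, as before, the minors for $D$ and for the ribbons are the required row flagged functions, after transposing the matrices.
\end{proof}

\section{Concluding remarks}\label{sec:concl}
\subsection{Specializations and tableaux}
The Jacobi--Trudi, Giambelli, and dual Grothendieck determinants in \cite{ay25} are obtained there from Theorem~\ref{thm:main} and its two variants by choosing a decomposition and substituting variables. The expansion of $\mathsf{S}^{\mathbf{a}, \mathbf{b}}_{\lambda/\mu}$ over super tableaux \cite[Thm.~4.5]{ay25} is a separate result, which we neither use nor reprove.

\subsection{Flagged Grothendieck enumerators}
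The formulas of \cite{ay26} involve skew signatures and a power of the enumerator of an empty ribbon. They are not covered here. It would be interesting to know whether that power arises from a change of basis as in Lemma~\ref{lem:basis}, with a matrix that is no longer unitriangular.

\end{document}
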